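\documentclass[prl,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Phase coexistence in the stationary state of the long-range dissipative Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-range interactions can sustain nonequilibrium phase transitions in open quantum chains where short-range ones only produce a crossover. For the dissipative Ising model with power-law couplings, tree tensor network simulations of sixteen spins suggested a first-order transition for exponents $\alpha\le1$. However, the stationary state has been solved only for $\alpha=0$, and the available mean-field theorems hold at finite times. Here, we analyze the exact stationary state, taking the long-time limit first. On a ring, we derive a sum rule which proves, for all $\alpha\le1$, that mean-field theory is exact wherever it has a single solution, and that tuning the drive produces long-range order if and only if the mean-field response is S-shaped. For all $\alpha<1$, we prove that the transition is of first order in the sense of phase coexistence, with a susceptibility quadratic in the system size and lifetimes exponential in it. We also prove coexistence and exponential lifetimes for open chains, at strong detuning and interaction or at small $\alpha$. For $\alpha$ slightly above one, order persists over lengths exponential in $1/(\alpha-1)$.
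\end{abstract}

\maketitle

The phases of a Markovian open quantum system \cite{lindblad,gks} are properties of its stationary state. This state is in general not thermal, and there is no free energy from which its phase diagram could be read off. A standard example is the dissipative Ising model, which describes laser-driven Rydberg atoms. Its mean-field equations are bistable \cite{lee,marcuzzi}, whereas the nearest-neighbor chain is found to have no transition \cite{jin}.

To explore the regime between these limits, Sulz, Lubich, Ceruti, Lesanovsky and Carollo \cite{sulz} simulated chains with couplings decaying as the power $\alpha$ of the distance. From tree tensor network data for $16$ spins, evolved for $15$ decay times, they inferred that a first-order transition should persist for $\alpha\le1$. Related power-law models have since been treated with cluster, spin-wave and phase-space approximations \cite{salatino,li,timofeev}.

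Exact results are of two kinds. For $\alpha=0$, Roberts and Clerk found the stationary state and its first-order transition by means of a hidden time-reversal symmetry \cite{roberts}, which also underlies a conjectured formula for the switching time \cite{noachtar}. Their solution requires uniform couplings. For $\alpha\le1$, Mattes, Lesanovsky and Carollo proved that mean-field theory is exact when the size diverges at fixed time \cite{mattes} (see also Refs.~\cite{benatti,carollo21,carollo26}). This does not determine the stationary state, for which the limits are taken in the opposite order. To our knowledge, neither a transition nor the range of validity of mean-field theory has been established for this state at any $\alpha>0$.

In this paper, we prove both. On a ring, we obtain a necessary and sufficient condition for stationary long-range order in the whole range $0\le\alpha\le1$. The parameters of Ref.~\cite{sulz} satisfy it. For $\alpha<1$, we further prove phase coexistence and exponentially long hysteresis, on the ring and, in explicit parameter regimes, on the open chain. All results are analytical, and complete proofs are given in the Supplemental Material.\\

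\noindent{\bf Long-range dissipative Ising model.---} The system consists of $D\ge3$ two-level particles with states $\ket\bullet$, $\ket\circ$ and operators $n=\ket\bullet\!\bra\bullet$, $\sigma_-=\sigma_+^\dagger=\ket\circ\!\bra\bullet$. In units of the decay rate, its state obeys $\dot\rho=\LL[\rho]$, with
\begin{align}
\LL[\rho]&=-i[H,\rho]+\sum_k\Big(\sigma_-^{(k)}\rho\sigma_+^{(k)}-\tfrac12\{n^{(k)},\rho\}\Big),\nonumber\\
H&=\sum_k\big(\Omega\sigma_x^{(k)}+\Delta n^{(k)}\big)+\frac V2\sum_{k\ne h}J_{kh}n^{(k)}n^{(h)} .
\label{model}
\end{align}
We fix $\Delta$ and $V\neq0$, vary $\Omega\ge0$, and set $J_{kk}=0$. The \emph{open chain} of Ref.~\cite{sulz} has $J_{kh}=|k-h|^{-\alpha}/c_\alpha$, with $c_\alpha=\sum_{k=1}^Dk^{-\alpha}$. The \emph{ring} has $J_{kh}=j\,d_{kh}^{-\alpha}$, where $d_{kh}$ is the periodic distance and $j$ is fixed by $\sum_hJ_{kh}=1$. Note that $j\to0$ for $D\to\infty$ precisely when $\alpha\le1$.

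For finite $D$ the stationary state is unique. Unless stated otherwise, expectations and probabilities refer to it. We write $\bar n=\sum_kn^{(k)}/D$ for the density, $\chi=D^2\Var(\bar n)$ for the susceptibility used in Ref.~\cite{sulz}, and
\begin{equation}
\delta^{(k)}=\Delta+V\sum_hJ_{kh}n^{(h)}
\end{equation}
for the detuning felt by particle $k$.

On the ring, the uniform mean-field densities are the real roots of
\begin{equation}
P(n)=n\big[W^2+(\Delta+Vn)^2\big]-\Omega^2,\quad W^2=\tfrac14+2\Omega^2 .
\end{equation}
They lie in $[0,\frac12)$ and solve $\Omega^2=\Phi(n)$, where $\Phi(n)=n[\frac14+(\Delta+Vn)^2]/(1-2n)$. The slope $\Phi'$ has the sign of the cubic
\begin{equation}
S(n)=\tfrac14+(\Delta+Vn)^2+2Vn(1-2n)(\Delta+Vn),
\end{equation}
which is positive at $n=0$ and $n=\frac12$. We call the response \emph{S-shaped} if $S(n)<0$ somewhere in between. There is then a window $\Omega_-<\Omega<\Omega_+$ with three real roots, and outside its closure there is one. Otherwise the real root is unique for every $\Omega$. The values $\Delta=-2$, $V=5$ of Ref.~\cite{sulz} give $S(\frac14)=-\frac18$, with $\Omega_-\approx0.60$ and $\Omega_+\approx0.65$.\\

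\noindent{\bf Sum rule for the stationary state.---} Our first result constrains the mean density and the weighted density correlations,
\begin{equation}
\nu=\langle\bar n\rangle,\qquad \tau=\sum_hJ_{1h}\Cov\big(n^{(1)},n^{(h)}\big).
\end{equation}

\begin{theorem}\label{T1}
Let $n_1,n_2,n_3$ be the complex roots of $P$. On the ring, for every $\alpha\ge0$ and every $D$, one has $\tau\ge-j/2$ and
\begin{equation}
V^4\prod_{p<q}\big[\tau+(\nu-n_p)(\nu-n_q)\big]\le C\sqrt j ,
\label{sumrule}
\end{equation}
where $C$ depends only on upper bounds for $\Omega$, $|\Delta|$ and $|V|$. Along any sequence with $j\to0$ and convergent $\Omega$, the following holds for the limiting cubic.

(i) Every limit point of $(\nu,\nu^2+\tau)$ lies in the convex hull of the points $(n_p,n_p^2)$ with $n_p$ real.

(ii) If the real root is unique, then $\nu$ converges to it, $\chi/D^2\to0$, and the state of any fixed number of particles converges to the mean-field product state.
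\end{theorem}

Since $V(\nu^2+\tau)/2$ is the interaction energy per particle, (i) says that density and interaction energy are those of a statistical mixture of mean-field solutions. Statement (ii) shows that, for all $\alpha\le1$, mean-field theory is exact at stationarity in the entire monostable region. No weak-coupling condition is needed, and nothing is assumed about spatial patterns or limit cycles.

The proof uses the stationarity of single-spin operators, of the interaction energy and of the squared length of a coarse-grained Bloch vector. These conditions fix both the total variance of that vector and its covariances with $\delta^{(k)}$. The Cauchy--Schwarz inequality between the two then factorizes into Eq.~\eqref{sumrule}. Combining stationarity with positivity is the principle behind auxiliary-function bounds for classical flows \cite{tobasco} and numerical bootstrap bounds for open systems \cite{robichon,mortimer}. Here it yields a closed formula.\\

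\noindent{\bf Phase coexistence.---} We now take $\alpha<1$, set $\beta=1-\alpha$, and treat both geometries. In the coordinate $x=k/D$, the couplings $DJ_{kh}$ converge to an integral kernel $K$ on $[0,1]$. It equals $\beta|x-y|^{-\alpha}$ for the open chain and $\beta[2d(x,y)]^{-\alpha}$ for the ring, with $d$ the periodic distance. A \emph{profile} is a continuous solution of
\begin{equation}
n_*(x)=\frac{\Omega^2}{W^2+\delta_*(x)^2},\qquad \delta_*=\Delta+VKn_* .
\label{profile}
\end{equation}
It is \emph{stable} if the mean-field dynamics linearized around it has spectrum in the open left half-plane. The distance from a profile is measured by
\begin{equation}
G=\frac1D\sum_k\big[\delta^{(k)}-\delta_*(k/D)\big]^2 ,
\end{equation}
which can be read off a single snapshot of the occupations.

\begin{theorem}\label{T2}
Consider one of the following settings:

(a) the ring, with S-shaped response and any $0\le\alpha<1$;

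(b) the open chain, with $\Delta\le-50$, $V\ge10^3|\Delta|$ and any $0<\alpha<1$;

(c) the open chain, with S-shaped response and $0\le\alpha<\alpha_0$, for a suitable $\alpha_0(\Delta,V)>0$.

Then there are $c>0$, a bounded sequence $\Omega_D$ and stable profiles at $\Omega_D$ such that, for every $s>0$,
\begin{equation}
\begin{split}
\liminf_{D\to\infty}\Prob(G\le s)&\ge\tfrac12,\\
\liminf_{D\to\infty}\Prob(G\ge c)&\ge c .
\end{split}
\label{coex}
\end{equation}
For large $D$, the number of excitations in some interval of sites has variance at least $cD^2$. In setting (a), the sequence $\Omega_D$ approaches $[\Omega_-,\Omega_+]$ and $\chi\ge cD^2$.
\end{theorem}

At least half of the stationary state is thus concentrated, arbitrarily sharply, on one stable phase, while a finite fraction is macroscopically different from it. This is the sense in which the transition is of first order. The growth $\chi\sim D^2$ is the fastest possible, whereas at a continuous transition $\chi/D^2$ would vanish. The accompanying hysteresis is exponentially long.

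\begin{theorem}\label{T3}
Let $\alpha<1$, in either geometry, and start from the mean-field product state of a stable profile. For every $s>0$ there is $c>0$ such that, for large $D$, $\langle G\rangle_t\le s$ at all times $t\le e^{cD}$.
\end{theorem}

The mixing time is therefore at least $e^{cD}$ whenever there are two stable profiles. This happens in all three settings, and in (a) throughout $(\Omega_-,\Omega_+)$. For large systems in this window, no evolution of subexponential duration can be relied upon to reach stationarity.

To prove these theorems, we turn a Lyapunov function of the mean-field dynamics into an observable $F$. An operator version of the classical exponential drift argument \cite{hajek} shows that a shell of values of $F$ around each stable profile is exponentially unlikely and is crossed exponentially slowly. The quantum bottleneck theorem \cite{rakovszky} takes such a region of small weight as its input, while here it is derived from the generator. As $\Omega$ varies, the stationary state has to move continuously from one branch to the other. Since it cannot occupy the shell, it has to split.\\

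\noindent{\bf Role of the interaction range.---} At $\alpha=1$ the kernel $K$ ceases to exist, but the sum rule still applies.

\begin{theorem}\label{T4}
Consider the ring with S-shaped response. There are $c,j_0,\Omega_1>0$, depending only on $\Delta$ and $V$, with the following property. Whenever $j\le j_0$, there is $\Omega\le\Omega_1$ at which
\begin{equation}
\Var\Big(\sum_{k=1}^\ell n^{(k)}\Big)\ge c\,\ell^2
\label{LRO}
\end{equation}
for all $\ell\le c/j$ and, if $\alpha\ge1$, for all $\ell\le e^{c/j}$.
\end{theorem}

Theorems \ref{T1} and \ref{T4} give a dichotomy for all $0\le\alpha\le1$. Consider the infinite-volume limits, on local observables, of stationary states at bounded $\Omega_D$. If the response is not S-shaped, all of them are product states. If it is S-shaped, one of them obeys Eq.~\eqref{LRO} for every $\ell$, so that it has long-range order and is not a pure phase. This establishes on the ring the transition anticipated in Ref.~\cite{sulz}, including the marginal case $\alpha=1$.

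For $\alpha>1$ one has $1/j\to2\zeta(\alpha)>2/(\alpha-1)$. If $\alpha$ is close to one, order thus extends over at least $e^{2c/(\alpha-1)}$ sites. Even if the transition turns into a crossover there, the associated length diverges faster than any power of $1/(\alpha-1)$.\\

\noindent{\bf Discussion.---} We have shown that the stationary state of the dissipative Ising ring with $\alpha\le1$ is of mean-field form outside the bistable window and develops long-range order within it. For $\alpha<1$, we have proved phase coexistence and exponential lifetimes, also for open chains. The proofs use neither detailed balance nor an exact solution.

Several questions remain. We have not shown that the set of drives with coexistence shrinks to a point. This would give a jump of the limiting density, as is known for $\alpha=0$ \cite{roberts}. Nor have we shown that the remaining weight in Eq.~\eqref{coex} lies entirely on the other stable branch. For the open chain at $\Delta=-2$, $V=5$, Theorem \ref{T2} covers only small $\alpha$. Finally, Theorem \ref{T4} leaves open whether a true transition survives for some $\alpha>1$.

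\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\Large SUPPLEMENTAL MATERIAL}\\[0.6cm]
{\Large Phase coexistence in the stationary state of the long-range dissipative Ising model}
\end{center}

\section*{I. Stationary state and sum rule}

We denote by $\LL^*$ the generator in the Heisenberg picture, so that $\langle\LL^*[X]\rangle=0$ for all $X$. Covariances of noncommuting observables are symmetrized, and thus obey the Cauchy--Schwarz inequality. We will use the identity
\begin{equation}
\LL^*[XY]=\LL^*[X]\,Y+X\,\LL^*[Y]+\sum_k[\sigma_+^{(k)},X][Y,\sigma_-^{(k)}].
\label{leibniz}
\end{equation}

\subsection*{A. Uniqueness of the stationary state}
Suppose there are two different stationary states. The positive and negative parts of their difference are then stationary too. Indeed, the evolution preserves positivity and traces, and these parts form the unique decomposition into positive operators with minimal traces. They are nonzero and have orthogonal supports.

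On the other hand, let $\rho\ge0$ be stationary and nonzero, and let $\Pi$ project on its kernel. From $0=\tr(\Pi\LL[\rho])=\sum_k\tr(\Pi\sigma_-^{(k)}\rho\sigma_+^{(k)}\Pi)$, the support of $\rho$ is invariant under all $\sigma_-^{(k)}$. Applying these operators to a vector for as long as the result is nonzero, we find that the support contains $\ket{\circ\cdots\circ}$. This is a contradiction.

By uniqueness and compactness, the stationary state is continuous in $\Omega$ at fixed $D$. On the ring it is translation invariant.

\subsection*{B. Spectrum of the couplings on the ring}
Let $\phi(r)=\max\{r^{-\alpha},(D-r)^{-\alpha}\}$ for $1\le r\le D-1$, and $\phi(0)=\phi(D)=2$. The circulant matrix $J+2j$ has entries $j\phi(r)$. The periodic second differences $\phi''(r)$ sum to zero and, by convexity, are nonnegative for $r\neq0$. For each wave number $q\ne0$, the Fourier transform thus obeys
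$$(2-2\cos q)\hat\phi(q)=\sum_{r\ne0}\phi''(r)(1-\cos qr)\ge0 .$$
The spectrum of $J$ therefore lies in $[-2j,1]$ and, since $j\le\frac12$, we have $J^2\le J+4j$.

The covariance matrix $\mathcal C$ of the $n^{(k)}$ is positive semidefinite, with $\tr\mathcal C\le D/4$. Hence
\begin{equation}
\tau=\frac{\tr(J\mathcal C)}D\ge-\frac j2,\qquad U:=\Var(\delta^{(1)})=V^2\,\frac{\tr(J^2\mathcal C)}D\le V^2(\tau+j).
\label{U}
\end{equation}

\subsection*{C. Proof of Theorem \ref{T1}}
\emph{Exact identities.} Let $a=\Omega\sigma_x/2$ and $b=\Omega\sigma_y$, with $\sigma_z=2n-1$. The operator $\delta^{(k)}$ does not act on site $k$. Omitting the site index, we have
\begin{equation}
\LL^*[n]=b-n,\qquad \LL^*[a]=-\tfrac12(a+\delta b),\qquad \LL^*[b]=-\tfrac12b+2\delta a+2\Omega^2(1-2n).
\label{bloch}
\end{equation}
Stationarity gives $\langle b\rangle=\nu$, $\langle a\rangle=-\langle\delta b\rangle$ and $\langle\delta a\rangle=W^2\nu-\Omega^2$. By Eq.~\eqref{leibniz}, $\LL^*$ maps the diagonal part of $H$ to $\sum_k\delta^{(k)}(b^{(k)}-n^{(k)})$. It follows that $\langle\delta b\rangle=\langle\delta n\rangle$. With $\bar\delta=\Delta+V\nu$, $u=V\tau$ and $P=P(\nu)$, we obtain
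\begin{equation}
\langle a\rangle=-\bar\delta\nu-u,\qquad \Cov(\delta,n)=\Cov(\delta,b)=u,\qquad \Cov(\delta,a)=P+\bar\delta u .
\label{cov}
\end{equation}

\emph{Length of the block spin.} Let $A,B,N$ be the averages of $a,b,n$ over the sites $1,\dots,\ell$, with $\ell=\lceil j^{-1/2}\rceil\le D$. A row of $J$ has total variation at most $4j$, so that
\begin{equation}
\|\delta^{(k)}-\delta^{(1)}\|\le4|V|j\ell\qquad(k\le\ell).
\label{shift}
\end{equation}
Equations \eqref{bloch} and \eqref{cov} therefore hold for $A,B,N$ and $\delta^{(1)}$, up to errors $O(\sqrt j)$. The commutators among these four operators are $O(\sqrt j)$. So is the last term of Eq.~\eqref{leibniz} for $X,Y\in\{A,B,N\}$. The terms containing $\delta^{(1)}$ cancel in the combination
$$\LL^*\big[A^2+\tfrac14B^2+\Omega^2(N-\tfrac12)^2\big]=-A^2-\tfrac14B^2+\Omega^2N(1-2N)+O(\sqrt j).$$
Taking the expectation and subtracting the squared means gives
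\begin{equation}
\Sigma:=\Var A+\tfrac14\Var B+2\Omega^2\Var N=-\nu P-2\bar\delta\nu u-u^2+O(\sqrt j).
\label{Sigma}
\end{equation}

\emph{The inequality.} We apply the Cauchy--Schwarz inequality to the covariances of $\delta^{(1)}$ with $A$, $B$ and $N$, and add the results with weights $1,\frac14,2\Omega^2$. Since $\Sigma$ is nonnegative and bounded, Eq.~\eqref{U} yields
$$(P+\bar\delta u)^2+W^2u^2\le U\Sigma+O(\sqrt j)\le Vu\,\Sigma+O(\sqrt j).$$
We insert Eq.~\eqref{Sigma} and use $P'(\nu)=W^2+\bar\delta^2+2V\nu\bar\delta$ and $P''(\nu)=2V(2\bar\delta+V\nu)$. The result is
\begin{equation}
P^2+\tfrac12P''P\,\tau+V^2P'\,\tau^2+V^4\tau^3\le C\sqrt j .
\label{expanded}
\end{equation}
Let $z_p=\nu-n_p$, with elementary symmetric polynomials $e_1,e_2,e_3$. Then $P=V^2e_3$, $P'=V^2e_2$ and $P''=2V^2e_1$, while
$$\prod_{p<q}(\tau+z_pz_q)=e_3^2+e_1e_3\tau+e_2\tau^2+\tau^3 .$$
This proves Eq.~\eqref{sumrule}.

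\emph{Statement (i).} At a limit point we have $\tau\ge0$ and $\prod_{p<q}(\tau+z_pz_q)\le0$. If $n_2=\overline{n_3}$ is not real, the product equals $|\tau+z_1z_2|^2(\tau+|z_2|^2)$. Then $\tau+z_1z_2=0$, and the imaginary and real parts give $z_1=\tau=0$.

Let now $n_1\le n_2\le n_3$ be real. In the plane of the points $(\nu,\nu^2+\tau)$, the chord through $(n_p,n_p^2)$ and $(n_q,n_q^2)$ is given by $\tau=-z_pz_q$. For $\nu\notin[n_1,n_3]$ all three factors are positive, which is excluded. For $n_1\le\nu\le n_2$ the factor $\tau+z_2z_3$ is nonnegative. If it vanishes, then $(\nu,\tau)=(n_2,0)$. Otherwise $-z_1z_2\le\tau\le-z_1z_3$. In both cases the point lies in the hull. The case $n_2\le\nu\le n_3$ is symmetric.

\emph{Statement (ii).} Let $n_*$ be the unique real root and $\delta_*=\Delta+Vn_*$. By (i) and Eq.~\eqref{U}, $\nu\to n_*$ and $\langle(\delta^{(k)}-\delta_*)^2\rangle\to0$. As $\Delta+V\bar n$ is the average of the $\delta^{(k)}$, also $\Var(\bar n)\to0$.

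For $X$ acting on a fixed number of sites, $\LL^*[X]$ differs from its noninteracting counterpart with detuning $\delta_*$ by $i\sum_k(\delta^{(k)}-\delta_*)[n^{(k)},X]+O(j)$. The expectation of this difference tends to zero. Every limit of the reduced state is thus stationary for the noninteracting generator. By Sec.~I\,A, it is the mean-field product state. \qed

\subsection*{D. Proof of Theorem \ref{T4}}
Fix $\Omega_m\in(\Omega_-,\Omega_+)$ and $\Omega_1>\Omega_+$. With the roots taken at $\Omega_m$, choose $\nu_1\in(n_1,n_2)$ and $\nu_2\in(n_2,n_3)$. Then $P(\nu_1)>0>P(\nu_2)$ at $\Omega_m$.

The density $\nu(\Omega)$ is continuous and $\nu(0)=0$. By Theorem \ref{T1}(ii), $\nu(\Omega_1)>\nu_2$ once $j$ is small. If $\nu(\Omega_m)\ge\nu_1$, then $\nu=\nu_1$ at some $\Omega\le\Omega_m$. Otherwise $\nu=\nu_2$ at some $\Omega\in[\Omega_m,\Omega_1]$. Since $P(n)$ decreases with $\Omega$ for $n<\frac12$, in both cases $|P(\nu)|$ is bounded below by a positive constant. For small $j$, Eq.~\eqref{expanded} and $\tau\ge-j/2$ then give $\tau\ge\tau_0>0$, with $\tau_0$ depending only on $\Delta$ and $V$.

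Let $N$ be the average of $n$ over the sites $1,\dots,\ell$, now with $\ell$ arbitrary, and let $\epsilon_\ell=\max_{k\le\ell}\sum_h|J_{kh}-J_{1h}|$. Then $|\Cov(\delta^{(1)},N)|\ge|V|(\tau_0-\epsilon_\ell)$, while $U\le V^2/4$. The Cauchy--Schwarz inequality gives $\Var N\ge\tau_0^2$ as long as $\epsilon_\ell\le\tau_0/2$.

As in Eq.~\eqref{shift}, $\epsilon_\ell\le4j\ell$. For $\alpha\ge1$, replace the zero diagonal entry of a row of $J$ by $j$. The superlevel sets of the row become arcs. A shift by at most $\ell$ sites therefore changes the row, in the sum of absolute values, by at most twice the sum of its $\ell$ largest entries. This gives $\epsilon_\ell\le j(8+4\ln\ell)$. Both ranges of $\ell$ follow for $c$ and $j_0$ small enough. \qed

\section*{II. Trapping near a stable profile}

In the remaining sections $\alpha<1$ is fixed. The kernel $K$ is symmetric and $\int K(x,y)\,dy\le2$, so that $\|K\|\le2$ on $L^2$. It is compact on $L^2$ and from $L^\infty$ to $C[0,1]$. It is also positive semidefinite. On the ring this follows from Sec.~I\,B, and on the open chain from the positivity of the Fourier transform of $|x|^{-\alpha}$.

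For a field of Bloch vectors $m(x)$, with $n=(1+m_z)/2$, the mean-field dynamics reads
\begin{equation}
\dot m=f(m):=(2\Omega,0,\Delta+VKn)\times m-\big(\tfrac12m_x,\tfrac12m_y,m_z+1\big).
\end{equation}
A profile corresponds to the zero $m_*$ of $f$ with $m_{*y}=\Omega/(W^2+\delta_*^2)$ and $m_{*x}=-2\delta_*m_{*y}$. We write $\xi=m-m_*$, and $\mathcal A$ for the linearization of $f$ at $m_*$. This is a bounded operator on $L^2([0,1];\mathbb R^3)$, whose scalar product we denote by $(\cdot,\cdot)$. All estimates in this section are uniform along a continuous family of stable profiles over a compact interval of $\Omega$.

\subsection*{A. Block observables}
Divide $[0,1]$ into $M$ equal intervals. Let $\hat m(x)$ be the average of the Pauli vectors of the sites $k$ for which $k/D$ is in the same interval as $x$, and let $\hat\xi=\hat m-m_*$. For a bounded symmetric $Q$, the operator $F_Q=(\hat\xi,Q\hat\xi)$ is Hermitian. For $Q\ge0$ it is an integral of squares of Hermitian operators, so that $F_Q$ is monotone in $Q$. Moreover, $F_1\le12$.

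We write $\eta$ for any error whose norm vanishes when first $D\to\infty$ and then $M\to\infty$. For $x$ in the interval of site $k$, we have uniformly
\begin{equation}
\delta^{(k)}=\Delta+V(K\hat n)(x)+\eta ,\qquad \hat n=(1+\hat m_z)/2 .
\label{block}
\end{equation}
Indeed, both sides are affine in the $n^{(h)}$, so it suffices to sum the absolute differences of the coefficients. Distances below $\epsilon$ carry a weight $O(\epsilon^\beta)$, and elsewhere $K$ is uniformly continuous. It follows that
\begin{equation}
G=\tfrac14V^2(K\hat\xi_z,K\hat\xi_z)+\eta\le V^2F_1+\eta .
\label{GF}
\end{equation}

\begin{lemma}\label{L1}
Let $R$ be a polynomial in the block values such that $2(\xi,Qf(m))\le R(m)$ for all blockwise constant $m$ with $|m(x)|\le1$. Then $\LL^*[F_Q]\le R(\hat m)+\eta$, for any Hermitian ordering of $R$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{block} and the Heisenberg equations of the spins, $\LL^*[\hat m(x)]=f(\hat m)(x)+\eta$ uniformly in $x$. This error contributes $\eta$ to $\LL^*[F_Q]$, by the operator Cauchy--Schwarz inequality $\|(X,Y)\|^2\le\|(X,X)\|\,\|(Y,Y)\|$ for Hermitian fields. At fixed $M$, commutators of block averages and the last term of Eq.~\eqref{leibniz} are $O(1/D)$. Hence $\LL^*[F_Q]$ equals a Hermitian ordering of $2(\xi,Qf(m))$, up to $\eta$.

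It remains to show that a polynomial which is nonnegative on the product of the $M$ unit balls gives an operator bounded below by $-o(1)$. This is the standard classical limit. Consider the $C^*$-algebra of bounded sequences of matrices, indexed by $D$, modulo null sequences. In it, the block averages commute and obey $|\hat m(x)|^2\le1$, because a block of $L$ spins has $|\hat m(x)|^2\le1+2/L$. By the Gelfand representation the polynomial is a positive element, so its negative part vanishes in norm. Compactness makes this uniform over bounded sets of coefficients.
\end{proof}

\subsection*{B. Two Lyapunov inequalities}
We first take $Q=1$. Rotations preserve $|\xi|$, so that, with $\mu^2=\sup_x(m_{*x}^2+m_{*y}^2)\le1$,
$$2(\xi,f(m))\le-\|\xi\|^2+\mu|V|\,\|\xi\|\,\|K\xi_z\|\le-\tfrac12\|\xi\|^2+\tfrac12\mu^2V^2\|K\xi_z\|^2 .$$
Lemma \ref{L1}, Eq.~\eqref{GF} and stationarity give
\begin{equation}
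\langle F_1\rangle\le4\mu^2\langle G\rangle+\eta .
\label{FG}
\end{equation}
Since $G$ does not depend on $M$, Eqs.~\eqref{GF} and \eqref{FG} imply
\begin{equation}
\lim_{D\to\infty}\langle G\rangle=0\qquad\text{if }4\mu^2V^2<1 .
\label{anchor}
\end{equation}
This condition holds at $\Omega=0$, where $\mu=0$. It also holds for all large $\Omega$, because $|\delta_*|\le|\Delta|+|V|$ and $\mu^2\le(1+4\sup\delta_*^2)/(4\Omega^2)$.

Next we use stability and take $Q=\int_0^\infty e^{t\mathcal A^*}e^{t\mathcal A}dt$. It satisfies $Q\mathcal A+\mathcal A^*Q=-1$ and $q^{-1}\le Q\le q$ for some $q>0$. From now on $F=F_Q$. We have
$$f(m)=\mathcal A\xi+\tfrac12V(K\xi_z)\,(0,0,1)\times\xi .$$
Fix $p>\max\{2,1/\beta\}$. Since $|\xi(x)|\le2$, H\"older's inequality gives $\|K\xi_z\|_\infty\le C\|\xi\|^{2/p}$. Therefore
$$2(\xi,Qf(m))\le-\|\xi\|^2+C\|\xi\|^{2+2/p}\le-\tfrac12\|\xi\|^2+C'\|\xi\|^4 .$$
By Lemma \ref{L1}, there are $c_1,r>0$, \emph{independent of $M$}, such that
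\begin{equation}
\LL^*[F]\le-c_1F\Big(1-\frac F{4r}\Big)+\eta .
\label{drift}
\end{equation}

\subsection*{C. Exponential bounds}

\begin{lemma}\label{L2}
Let $0<s<r/2$. For every sufficiently large $M$ there is $c>0$ such that, for large $D$, the stationary state obeys
\begin{equation}
\Prob(s\le F\le r)\le e^{-cD},
\label{shell}
\end{equation}
and the evolution of any initial state obeys
\begin{equation}
\Prob_t(F\ge2s)\le2\Prob_0(F>s)+(1+t)e^{-cD}.
\label{escape}
\end{equation}
\end{lemma}

\begin{proof}
The operator $Y=DF$ is a sum of terms acting on at most two sites. The terms involving a given site have total norm at most $\Lambda$, which depends on $M$ but not on $D$. If $X$ acts on at most two sites, each commutator with a term of $Y$ adds at most one site. The usual counting \cite{akl} gives $\|\mathrm{ad}_Y^pX\|\le(2\Lambda)^p(p+1)!\,\|X\|$. Hence $X(z)=e^{zY}Xe^{-zY}$ obeys $\|X(z)\|\le4\|X\|$ for complex $|z|\le1/(4\Lambda)$.

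Now consider
\begin{align*}
T(\theta)&=e^{-\theta Y/2}\,\LL^*[e^{\theta Y}]\,e^{-\theta Y/2}\\
&=iH(-\tfrac\theta2)-iH(\tfrac\theta2)+\sum_k\Big[\sigma_+^{(k)}(-\tfrac\theta2)\,\sigma_-^{(k)}(\tfrac\theta2)-\tfrac12n^{(k)}(-\tfrac\theta2)-\tfrac12n^{(k)}(\tfrac\theta2)\Big].
\end{align*}
This function is analytic, has norm $O(D)$ for $|\theta|\le1/(2\Lambda)$, and satisfies $T(0)=0$ and $T'(0)=\LL^*[Y]$. For $0<\theta\le1/(4\Lambda)$, Cauchy's estimate and Eq.~\eqref{drift} yield
$$T(\theta)\le\theta D\,\psi(F),\qquad\psi(F)=-c_1F\Big(1-\frac F{4r}\Big)+\eta+C_M\theta .$$
Here $\eta$ is a scalar and $C_M$ does not depend on $D$. Choose $M$ large, then $\theta$ small, then $D$ large, so that $\psi\le-c_1s/8$ on the interval $I=[s/2,2r]$.

For $z\in[s,r]$ let $E=e^{\theta D(F-z)}$ and $g_z=1-(1+E)^{-1}$. Choi's inequality \cite{choi} states that $\Psi(X^{-1})\ge\Psi(X)^{-1}$ for every unital positive map $\Psi$ and every $X>0$. We apply it to $\Psi=e^{t\LL^*}$ and $X=1+E$, and differentiate at $t=0$. This gives
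$$\LL^*[g_z]\le(1+E)^{-1}\LL^*[E](1+E)^{-1}\le\theta D\,g_z(1-g_z)\,\psi(F).$$
The right-hand side is a function of $F$ alone. Outside $I$ we have $g_z(1-g_z)\le e^{-\theta Ds/2}$, and $\psi$ is bounded on the spectrum of $F$. Thus
\begin{equation}
\LL^*[g_z]\le\theta D\Big[-\frac{c_1s}8\,g_z(1-g_z)\,\mathbf 1_I(F)+Ce^{-\theta Ds/2}\Big].
\label{fermi}
\end{equation}

In the stationary state the left-hand side has zero mean. Moreover, $g_z(1-g_z)$ is bounded below, independently of $D$, where $|F-z|\le1/D$. Covering $[s,r]$ with $O(D)$ such windows proves Eq.~\eqref{shell}.

For an arbitrary initial state, take $z=2s$ and integrate Eq.~\eqref{fermi} in time. Equation \eqref{escape} follows from $\frac12\mathbf 1_{F\ge2s}\le g_{2s}\le\mathbf 1_{F>s}+e^{-\theta Ds}$.
\end{proof}

\section*{III. Stable branches}

\begin{lemma}\label{L3}
In each setting of Theorem \ref{T2} there are $0<\Omega_m<\Omega_1$ and two families of stable profiles, continuous in the supremum norm. One is defined on $[0,\Omega_m]$ and the other on $[\Omega_m,\Omega_1]$. They differ at $\Omega_m$, and $4\mu^2V^2<1$ at $\Omega_1$.
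\end{lemma}

By the bound below Eq.~\eqref{anchor}, $\Omega_1$ can be fixed in terms of $\Delta$, $V$ and $\Omega_m$ alone. We now construct the two families.

\subsection*{A. Stability criterion}
We have $\mathcal A=\mathcal A_0+\text{compact}$, where $\mathcal A_0$ is obtained by dropping the term with $K\xi_z$ and obeys $\operatorname{Re}(\xi,\mathcal A_0\xi)\le-\|\xi\|^2/2$. Any spectral point of $\mathcal A$ with $\operatorname{Re}\lambda\ge0$ is thus an eigenvalue, and its eigenvector has $\xi_z\ne0$. Eliminating $\xi_x$ and $\xi_y$ gives
\begin{equation}
\big[\delta_*^2+\omega(\lambda)\big]\xi_z=-2Vn_*\delta_*\,K\xi_z,\qquad \omega(\lambda)=(\lambda+\tfrac12)^2+4\Omega^2\,\frac{\lambda+\frac12}{\lambda+1}.
\label{eig}
\end{equation}
One has $\operatorname{Im}\omega=(2\operatorname{Re}\lambda+1+2\Omega^2|\lambda+1|^{-2})\operatorname{Im}\lambda$. If $\omega$ is real, then $\lambda\ge0$ is real and $\omega\ge\omega(0)=W^2$.

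Suppose that $V,\Omega>0$ and that $\delta_*$ has no zeros. We divide Eq.~\eqref{eig} by $2Vn_*|\delta_*|$ and take the scalar product with $\xi_z$. The imaginary part shows that $\omega$ is real, and the real part then gives
\begin{equation}
\int\frac{W^2+\delta_*^2}{2Vn_*|\delta_*|}\,|\xi_z|^2dx\le-\operatorname{sign}(\delta_*)\,(\xi_z,K\xi_z).
\label{crit}
\end{equation}
Since $0\le K\le2$, this is impossible if $\delta_*>0$. It is also impossible if $\delta_*<0$ and $2Vn_*|\delta_*|/(W^2+\delta_*^2)<\frac12$ everywhere. In both cases the profile is stable. At $\Omega=0$ it is stable because $\mathcal A=\mathcal A_0$.

\subsection*{B. Settings (a) and (c)}
In setting (a), take any $\Omega_m\in(\Omega_-,\Omega_+)$. We use the smallest real root of $P$ on $[0,\Omega_m]$ and the largest one on $[\Omega_m,\Omega_1]$. Along these constant profiles, $P'(n_*)=(1-2n_*)\Phi'(n_*)>0$.

For a Fourier mode on which $K$ has eigenvalue $\kappa\in[0,1]$, Eq.~\eqref{eig} reads $\omega+\delta_*^2+2Vn_*\delta_*\kappa=0$. Then $\omega$ is real, and so $W^2+\delta_*^2+2Vn_*\delta_*\kappa\le0$. But this expression is affine in $\kappa$, positive at $\kappa=0$, and equal to $P'(n_*)>0$ at $\kappa=1$. Both families are therefore stable.

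In setting (c), at $\alpha=0$ the kernel is $K=1$, as on the ring. As $\alpha\to0$, we have $\sup_x\int|K(x,y)-1|\,dy\to0$. The linearization of Eq.~\eqref{profile} on $C[0,1]$ is the identity plus a compact operator. Along the two families at $\alpha=0$ it is invertible, because its kernel is given by Eq.~\eqref{eig} at $\lambda=0$. By the implicit function theorem and compactness, both families persist for small $\alpha$. The operator $\mathcal A$ changes little in norm, so they remain stable.

\subsection*{C. Setting (b)}
Let $h=Vn_*/|\Delta|$ and $v=Kh$, so that $\delta_*=|\Delta|(v-1)$. Equation \eqref{profile} becomes
$$v=K\varphi(v),\qquad \varphi(v)=\frac{p}{w^2+(v-1)^2},\qquad p=\frac{V\Omega^2}{|\Delta|^3},\qquad w^2=\frac1{4\Delta^2}+\frac{2p|\Delta|}V .$$
We define $\Omega_m$ by $p=0.07$. At this drive $w^2\le2.4\times10^{-4}$.

\subsubsection*{1. Low-density family}
For $\Omega\le\Omega_m$ and $0\le v\le0.3$ we have $\varphi\le0.07/0.7^2<0.15$ and $0\le\varphi'\le0.14/0.7^3<0.41$. The map $v\mapsto K\varphi(v)$ is thus a contraction on the continuous functions with values in $[0,0.3]$. Its fixed point is continuous in $\Omega$. It has $\delta_*<0$ and $2Vn_*|\delta_*|/(W^2+\delta_*^2)=\varphi'(v)<\frac12$, so it is stable.

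\subsubsection*{2. High-density family}
Let $\Omega\ge\Omega_m$ and $\tilde\varphi(v)=\varphi(\max\{v,1\})$, which is continuous, bounded and nonincreasing. By Schauder's theorem, $v=K\tilde\varphi(v)$ has a continuous solution. We write $h=\tilde\varphi(v)$. Two solutions obey $(h-h',K(h-h'))=(h-h',v-v')\le0$, and $K\ge0$ forces $v=v'$. By uniqueness and compactness, $v$ is continuous in $\Omega$. It remains to show that $v>1$ everywhere. Then $v$ solves the original equation, has $\delta_*>0$, is stable, and differs from the low-density profile.

We compare with the equilibrium density of an interval,
$$\varrho_\ell(y)=A_\beta\,[y(\ell-y)]^{-\beta/2}\,\mathbf 1_{(0,\ell)}(y),\qquad A_\beta=\frac{\sin(\pi\beta/2)}{\pi\beta}\le\frac12 .$$
The classical identity \cite{carleman}
$$\int_0^1|x-y|^{-\alpha}[y(1-y)]^{-\beta/2}dy=\frac{\pi}{\sin(\pi\beta/2)}\qquad(0\le x\le1)$$
and scaling give $K\varrho_\ell=1$ on $[0,\ell]$. Outside this interval $K\varrho_\ell\le1$, by monotonicity.

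Let $L=105$ and define $\ell<1$ by $\ell^{\beta/2}=2^{\beta/2}A_\beta/L$. For $y\le\frac12$ we have $\varrho_1(y)\le2^{\beta/2}A_\beta y^{-\beta/2}$, which exceeds $L$ only for $y<\ell$. There it is at most $(2\ell)^{\beta/2}\varrho_\ell(y)\le\varrho_\ell(y)/L$. Treating the other end in the same way, we get $K(\varrho_1-L)_+\le2/L$. The function $h_0=1.02\min\{\varrho_1,L\}$ therefore obeys
\begin{equation}
h_0\le107.1,\qquad 1<1.02\,\big(1-\tfrac2{105}\big)\le Kh_0\le1.02 .
\label{sub}
\end{equation}

The function $\varphi$ increases pointwise with $\Omega$, so that $\tilde\varphi(1.02)\ge0.07/(6.4\times10^{-4})>109$. Wherever $h<h_0$, we must thus have $v>1.02\ge Kh_0$. In other words, $g=K(h_0-h)$ is negative wherever $h_0-h$ is positive.

The domination principle for Riesz potentials \cite{landkof} now gives $g\le0$ everywhere. We recall its proof. Extend $g$ to $\mathbb R$ by the same integral. It has finite energy and solves $(-\partial_x^2)^{\beta/2}g=C(h_0-h)\mathbf 1_{[0,1]}$, with $C>0$. The Dirichlet form $\mathcal E$ of this fractional Laplacian satisfies
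$$\mathcal E(g_+,g_+)\le\mathcal E(g,g_+)=C\int_0^1(h_0-h)g_+\,dx\le0 .$$
Hence $g_+$ is constant, and it is zero because $g$ vanishes at infinity. By Eq.~\eqref{sub}, $v\ge Kh_0>1$. This completes the proof of Lemma \ref{L3}. \qed

\section*{IV. Coexistence and lifetimes}

\subsection*{A. Proof of Theorem \ref{T2}}
\emph{Choice of the drive.} Let $G_\mp$ be the distances from the two families of Lemma \ref{L3}, and let $\delta_\mp$ be their detunings at $\Omega_m$. These differ, because $\delta_*$ determines $n_*$. Take $q$ and $r$ from Sec.~II\,B, valid for both families, and fix
$$0<c_0<\min\Big\{\tfrac14\|\delta_+-\delta_-\|^2,\ \frac r{8q}\Big\}.$$
At $\Omega_m$ we have $G_-+G_+\ge\frac12\|\delta_+-\delta_-\|^2-o(1)$. For large $D$, one of $\langle G_\mp\rangle$ thus exceeds $c_0$ there. By Eq.~\eqref{anchor}, the same quantity tends to zero at the other end of its interval. By continuity, there is $\Omega_D$ at which $\langle G\rangle=c_0$ for that family. This choice does not depend on $M$.

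\emph{The two weights.} Equation \eqref{FG} gives $\langle F\rangle\le4qc_0+\eta\le r/2+\eta$. By Markov's inequality, $\Prob(F>r)\le\frac12+\eta$. Let $0<s'<r/2$ and let $\Pi$ be the spectral projector on $F<s'$. By Eq.~\eqref{shell}, $\langle\Pi\rangle\ge\frac12-\eta$.

Let $\Pi'$ project on $G>s$. From Eq.~\eqref{GF},
$$\|\Pi'\Pi\|^2\le\frac{\|\Pi G\Pi\|}{s}\le\frac{V^2qs'+\eta}{s}.$$
Any two projectors obey $\Pi+\Pi'\le1+\|\Pi'\Pi\|$. Letting $D\to\infty$, then $M\to\infty$, and finally $s'\to0$ gives $\limsup\langle\Pi'\rangle\le\frac12$. This is the first line of Eq.~\eqref{coex}. The second holds because $G$ is uniformly bounded and has mean $c_0$.

\emph{Fluctuations.} Regard $(\delta^{(k)})_k$ as a random vector, with the Euclidean norm divided by $\sqrt D$. Let $\mathcal V$ be its total variance and $d$ the distance of its mean from $\delta_*$, so that $\mathcal V+d^2=c_0$. The first line of Eq.~\eqref{coex} gives $\mathcal V\ge d^2/2-o(1)$, and hence $\mathcal V\ge c_0/3-o(1)$. Some $\delta^{(k)}$ thus has variance at least $c_0/4$.

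By Eq.~\eqref{block}, $(\delta^{(k)}-\Delta)/V$ is, up to $\eta$, a combination of block densities with nonnegative weights of sum at most $2$. For a fixed large $M$, the variance of one block density is therefore bounded away from zero. This block contains $D/M+O(1)$ sites, which proves the claim on intervals.

\emph{The ring.} In setting (a) the profile is constant, $\mathcal V=U$ and $d=|V|\,|\nu-n_*|$. Suppose that $d\to0$ along a subsequence. Then $P(\nu)\to0$ and $\liminf P'(\nu)\ge0$. Equations \eqref{expanded} and \eqref{U} force $\tau\to0$ and $U\to0$, which contradicts $U+d^2=c_0$. Hence $|\nu-n_*|$ is bounded away from zero.

Since $V^2(\bar n-n_*)^2\le G$, Eq.~\eqref{coex} gives
$$\frac{\chi}{D^2}=\Var(\bar n)\ge\tfrac12(\nu-n_*)^2-o(1),$$
as claimed. Finally, a limit point of $\Omega_D$ outside $[\Omega_-,\Omega_+]$ would give $U+d^2\to0$ by Theorem \ref{T1}, and is excluded. \qed

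\subsection*{B. Proof of Theorem \ref{T3}}
The initial state is the product state with Bloch vectors $m_*(k/D)$. By the law of large numbers and the continuity of $m_*$, it has $\langle F\rangle_0=\eta$. Let $0<s'<r/2$. Since $F\le12q$, Markov's inequality and Eq.~\eqref{escape} give
$$\langle F\rangle_t\le2s'+12q\Big[\frac{2\eta}{s'}+(1+t)e^{-cD}\Big].$$
By Eq.~\eqref{GF}, $\langle G\rangle_t\le V^2q\langle F\rangle_t+\eta$. We choose $s'$ small, then $M$ large, and then $D$ large. This makes $\langle G\rangle_t\le s$ for all $t\le e^{cD/2}$. \qed

For two distinct stable profiles, the events that $G_-$ is small and that $G_+$ is small are disjoint. The two evolved states thus stay almost perfectly distinguishable up to exponentially long times, which gives the bound on the mixing time stated in the main text.

\end{document}
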